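\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Extensions of free boundary minimal surfaces]{Characterizations of the plane and the catenoid as extensions of free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact free boundary minimal surface immersed in the unit ball of $\mathbb R^3$ can be part of a complete minimal surface of finite total curvature only if it is a disk or an annulus. The same holds whenever its Weierstrass data come from meromorphic differentials on a compact Riemann surface. The proof deforms the Schwarzian equation of the Gauss map by the Hopf differential, which gives a global reflection across the sphere. It follows that the plane and the catenoid are the only complete minimal surfaces of finite total curvature containing a compact embedded free boundary piece. We also show that the flat disk and the critical catenoid are the only embedded free boundary minimal surfaces with an algebraic boundary arc.
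\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The simplest free boundary minimal surfaces in the unit ball $\mathrm B^3$ are cut out of the plane and the catenoid. They are the flat disk and the critical catenoid, and each is determined by its topology. Nitsche \cite{N} showed that an immersed free boundary minimal disk is flat. Parise and Zhu \cite{PZ} recently showed that an embedded free boundary minimal annulus is the critical catenoid; they also report independent work of Chodosh and Gianocca. Embeddedness is needed here, because Fern\'andez, Hauswirth and Mira \cite{FHM} found other immersed annuli, with Weierstrass data given by elliptic functions.

Throughout, a \emph{free boundary minimal surface} is a smooth minimal immersion $X:\Sigma\to\overline{\mathrm B}{}^3$ of a compact connected surface with boundary, such that $X(\partial\Sigma)\subset\mathrm S^2$ and the outward unit conormal along $\partial\Sigma$ equals $X$. Many embedded examples of higher topology have been obtained by eigenvalue optimization, gluing and min-max methods; see \cite{FS,FPZ,KL,CFS}. No formula is known for any of them. Complete minimal surfaces of finite total curvature, on the other hand, come with meromorphic Weierstrass data, and many are explicit. One is led to ask which free boundary minimal surfaces are pieces of such complete surfaces. This is Problem~P in the recent paper of Toro \cite{T2}. He obtained obstructions from the lines of curvature at the ends, with a view to finding a non-orientable example.

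In this paper, we answer the question for all embedded surfaces, and for immersed surfaces of every topological type other than the annulus. Our argument applies to a larger class. Let $g$ be the Gauss map and $dh$ the height differential of a minimal surface. Adapting a term of Rosenberg \cite{R}, we say that the surface is of \emph{finite type} if it is planar or if, after a rotation, there is a holomorphic map $\iota$ from some nonempty open subset of the surface to a compact Riemann surface such that
\begin{equation}\label{eq:finite}
\frac{dg}{g}=\iota^*\eta,\qquad dh=\iota^*\zeta
\end{equation}
for meromorphic $1$-forms $\eta$ and $\zeta$. By Osserman's theorem \cite{O}, every piece of a complete minimal surface of finite total curvature is of finite type.

\begin{theorem}\label{thm1}
A free boundary minimal surface of finite type immersed in $\mathrm B^3$ is a disk or an annulus.
\end{theorem}

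Neither embeddedness nor orientability is assumed. In particular, the non-orientable examples sought in \cite{T2} do not exist. The list of topologies is sharp, and the annuli of \cite{FHM} show that non-rotational examples of finite type do occur.

The proof starts from an idea of Yeon \cite{Y}, who classified exterior capillary annuli with one embedded end. He expressed the boundary condition through the Schwarzian derivative of $g$ and continued it holomorphically into the surface. The square-root functions of Osserman and Schiffer \cite{OS}, which solve the Schwarzian equation, then gave an identity in which nonnegative terms add up to zero. His continuation uses Fourier series on the disk. To treat arbitrary topology, we add a multiple of the Hopf differential to the Schwarzian equation. For two special multiples, the solutions continue a boundary curve to a meromorphic map $\gamma$ on the whole universal cover, and
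\[
2\operatorname{Re}\gamma-X
\]
is the reflection of the surface across the sphere. If all boundary curves give the same $\gamma$, an identity with a nonnegative integrand shows that the surface is flat. Otherwise we reflect alternately across two curves. For a surface of finite type this process must be periodic, and we show that periodicity is incompatible with an umbilic point.

Finite type also covers many complete surfaces of infinite total curvature. This gives the following characterization.

\begin{theorem}\label{thm2}
Let $M$ be a complete connected minimal surface in $\mathbb R^3$ satisfying one of the following conditions.
\begin{enumerate}
\item $M$ has finite total curvature.
\item $M$ is embedded and has finite topology.
\item $M$ is properly embedded and invariant under a nontrivial discrete group of translations, and the quotient has finite topology.
\end{enumerate}
If $M$ contains an open piece of an embedded free boundary minimal surface $\Sigma$ in $\mathrm B^3$, then the image of $M$ is a plane or a catenoid, and $\Sigma$ is a flat disk or the critical catenoid.
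\end{theorem}

Kapouleas and Li \cite{KL} observed that an embedded free boundary minimal surface with a circle in its boundary is a flat disk or the critical catenoid. Theorem~\ref{thm1} allows us to replace the circle by any algebraic curve.

\begin{theorem}\label{thm3}
Let $\Sigma$ be a free boundary minimal surface immersed in $\mathrm B^3$. Suppose that a real polynomial vanishes on an arc of $X(\partial\Sigma)$ but not on all of $\mathrm S^2$. Then $\Sigma$ is a disk or an annulus. If $\Sigma$ is embedded, it is a flat disk or the critical catenoid.
\end{theorem}

Section~\ref{sec2} contains the facts about the Weierstrass data that we need. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

\section{Preliminaries}\label{sec2}

We first write the Weierstrass representation in matrix form. Let $a\cdot b$ be the complex bilinear product on $\mathbb C^3$. We identify $a\in\mathbb C^3$ with the traceless matrix
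\[
\begin{pmatrix}a_3&a_1-ia_2\\ a_1+ia_2&-a_3\end{pmatrix},
\qquad\text{so that}\qquad ab+ba=2(a\cdot b)I.
\]
For a conformal minimal immersion $X$ of a Riemann surface, put
\begin{equation}\label{eq:W}
\Phi=dX+i\,{*dX}=\begin{pmatrix}1&1/g\\-g&-1\end{pmatrix}dh .
\end{equation}
This form is holomorphic and nowhere zero, and its square is zero.

More generally, a \emph{null form} is a meromorphic $1$-form $\Phi=\varphi\,dz\not\equiv0$ with values in the traceless matrices such that $\varphi^2=0$. Differentiation gives $\varphi\varphi'=-\varphi'\varphi$. Hence $\varphi'$ preserves the line $\ker\varphi=\operatorname{im}\varphi$, and
\begin{equation}\label{eq:q}
\varphi\varphi'=q\varphi
\end{equation}
for a meromorphic function $q$. We call $Q=q\,dz^2$ the Hopf differential of $\Phi$. For \eqref{eq:W} one finds $Q=-\frac{dg}{g}\,dh$. Thus $\operatorname{Re}Q$ is the second fundamental form, up to sign, and the zeros of $Q$ are the umbilic points.

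For $\lambda\in\mathbb C$, consider the linear system
\begin{equation}\label{eq:L}
d\chi=\lambda\Phi\chi,\qquad \chi=(\chi_1,\chi_2)^T.
\end{equation}
It is the system used by Bryant \cite{Br} and Umehara and Yamada \cite{UY} for surfaces of mean curvature one in hyperbolic space. The substitution $y=(g\chi_1+\chi_2)/\sqrt{g'}$ turns it into
\[
y''+\Big(\frac12S(g)+\lambda q\Big)y=0,
\]
where $S(g)$ is the Schwarzian derivative. For $\lambda=0$, the solutions $1/\sqrt{g'}$ and $g/\sqrt{g'}$ are the square-root functions of \cite{Y}. We work with \eqref{eq:L}, which does not depend on the coordinate.

We call a null form \emph{tame} if for each point there is an integer $k$ with the following property: for every $\lambda$, all solutions of \eqref{eq:L} near the point are single-valued and have at worst a pole of order $k$ there. Holomorphic null forms are tame. On a simply connected surface, all solutions for a tame form are globally defined and meromorphic.

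Next, let $\gamma$ be a meromorphic map to $\mathbb C^3$ with $\gamma\cdot\gamma=1$. As a matrix it satisfies $\gamma^2=I$, and we denote its eigenlines for the eigenvalues $\pm1$ by $\ell_\pm(\gamma)$. We are interested in the Riccati equation
\begin{equation}\label{eq:R}
2\,d\gamma=\Phi-\gamma\Phi\gamma,\qquad \gamma\cdot\gamma=1 .
\end{equation}
If $\gamma\chi=\pm\chi$, then $(d\gamma)\chi=(\pm I-\gamma)\,d\chi$, and therefore
\begin{equation}\label{eq:lin}
(2\,d\gamma-\Phi+\gamma\Phi\gamma)\chi=2(\pm I-\gamma)\Big(d\chi\mp\frac12\Phi\chi\Big).
\end{equation}
So $\gamma$ solves \eqref{eq:R} if and only if each line $\ell_\pm(\gamma)$ is locally spanned by a solution of \eqref{eq:L} with $\lambda=\pm\frac12$. The same is true along a real curve.

A solution of \eqref{eq:R} defines a transformation of Darboux type. Such transformations of minimal surfaces are classical; see for instance \cite{CFT}.

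\begin{lemma}\label{lem:darboux}
Let $\gamma$ solve \eqref{eq:R}, and put $\hat\Phi=\gamma\Phi\gamma=\Phi-2\,d\gamma$ and $G_\lambda=I-2\lambda\gamma$.
\begin{enumerate}
\item[(a)] The null form $\hat\Phi$ has the same Hopf differential as $\Phi$, the map $-\gamma$ solves \eqref{eq:R} for $\hat\Phi$, and
\begin{equation}\label{eq:G}
dG_\lambda=\lambda(\hat\Phi G_\lambda-G_\lambda\Phi).
\end{equation}
\item[(b)] If $\Phi$ is tame, then so is $\hat\Phi$.
\item[(c)] Suppose that $\Phi$ is tame and that $r$ is a rotation about the center of a coordinate disk. If for every $\lambda$ all solutions of \eqref{eq:L} near the center are $r$-invariant, then the same holds for $\hat\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion on $-\gamma$ and equation \eqref{eq:G} follow from $\hat\Phi\gamma=\gamma\Phi$ and $\hat\Phi-\Phi=-2\,d\gamma$. Since $2\gamma'=\varphi-\hat\varphi$, we have
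\[
\hat\varphi'=\gamma\varphi'\gamma-\tfrac12\hat\varphi\varphi\gamma-\tfrac12\gamma\varphi\hat\varphi .
\]
Multiply on the left by $\hat\varphi$ and use $\hat\varphi^2=0$ and $\hat\varphi\gamma\varphi=\gamma\varphi^2=0$. This gives $\hat\varphi\hat\varphi'=q\hat\varphi$, which proves (a).

Take a small coordinate disk in which $\Phi$ and $\gamma$ have no pole except possibly at the center. Let $\hat\chi_\lambda$ be the fundamental matrix for $\hat\Phi$ which equals $I$ at a fixed point of the punctured disk. It depends continuously on $\lambda$. If $\lambda\ne\pm\frac12$, then $\det G_\lambda=1-4\lambda^2\neq0$, and \eqref{eq:G} shows that $\hat\chi_\lambda=G_\lambda\chi_\lambda$ for a fundamental matrix $\chi_\lambda$ of \eqref{eq:L}. Hence $\hat\chi_\lambda$ is single-valued, with a pole of order bounded independently of $\lambda$. Both properties persist at $\lambda=\pm\frac12$, by continuity of the monodromy and of the Laurent coefficients. This proves (b).

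In (c), the eigenlines of $\gamma$ are spanned by $r$-invariant solutions, so $\gamma$ is $r$-invariant. Thus $\hat\chi_\lambda$ is $r$-invariant for $\lambda\neq\pm\frac12$, and for all $\lambda$ by continuity.
\end{proof}

The following lemma is a form of a familiar principle from the theory of commuting differential operators and polynomial Killing fields \cite{BC,PS}. We include the short proof.

\begin{lemma}\label{lem:killing}
Let $\Phi$ be a null form which is holomorphic and nonzero at $p$, with $Q\not\equiv0$. Suppose that near $p$ the equation $dZ=\lambda[\Phi,Z]$ has a nonzero traceless solution which is a polynomial in $\lambda$ with meromorphic coefficients. Then $Q(p)\neq0$.
\end{lemma}

\begin{proof}
Write $Z=\sum_{k=0}^nZ_k\lambda^k$ with $Z_n\not\equiv0$, and put $Z_{-1}=0$. Then
\[
Z_k'=[\varphi,Z_{k-1}]\quad(0\le k\le n),\qquad [\varphi,Z_n]=0 .
\]
By induction, every $Z_k$ is holomorphic at $p$. The last equation gives $Z_n=f\varphi$, where $f\not\equiv0$ is holomorphic at $p$ because $\varphi(p)\neq0$. Multiplying $(f\varphi)'=[\varphi,Z_{n-1}]$ on the left by $\varphi$ and using \eqref{eq:q}, we get
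\[
fq=-2\,\varphi\cdot Z_{n-1}.
\]
The polynomial $Z\cdot Z$ does not depend on $z$, and its coefficient of $\lambda^{2n-1}$ is $2f\,\varphi\cdot Z_{n-1}=-f^2q$. So $f^2q$ is constant. The constant is not zero, and hence $q(p)\neq0$.
\end{proof}

Finally, we fix notation for reflections. Let $A$ be a matrix-valued function or form and let $w$ be a conformal or anticonformal map. We put
\[
A^w=\begin{cases}w^*A&\text{if $w$ is conformal},\\ J\,\overline{w^*A}\,J^{-1}&\text{if $w$ is anticonformal},\end{cases}
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where the bar conjugates the entries. This operation is multiplicative, and $(A^w)^{w'}=A^{w\circ w'}$. If $w$ is anticonformal and a traceless $A$ is regarded as a vector in $\mathbb C^3$, then $A^w$ is minus the complex conjugate of the vector $w^*A$. In this case $\chi\mapsto J\,\overline{w^*\chi}$ carries the solutions of \eqref{eq:L} for $(\Phi,\lambda)$ to those for $(\Phi^w,\bar\lambda)$, and it carries $\ell_\pm(\gamma)$ to $\ell_\pm(\gamma^w)$. In both cases $\Phi^w$ is tame if $\Phi$ is, and $\gamma^w$ solves \eqref{eq:R} for $\Phi^w$ if $\gamma$ does for $\Phi$.

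\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Until the last step of the proof, $\Sigma$ is oriented and carries the induced conformal structure. Let $T$ be the positively oriented unit tangent of the boundary and $s$ its arclength. The free boundary condition says that
\begin{equation}\label{eq:fb}
\Phi=(T+iX)\,ds\qquad\text{along }\partial\Sigma .
\end{equation}
By Joachimsthal's theorem the boundary consists of lines of curvature, so $Q$ is real along it. If $Q\equiv0$, then $X$ lies in a plane through the origin and is a covering map onto a flat disk, so $\Sigma$ is a disk.

Let $S$ be the universal cover of $\Sigma$. For a component $\Gamma$ of $\partial S$, glue a mirror copy $S^*$ to $S$ along $\Gamma$ and discard the other boundary components. The resulting Riemann surface $S\cup_\Gamma S^*$ has an anticonformal involution $\tau$ fixing $\Gamma$.

\begin{lemma}\label{lem:reflect}
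There is a unique meromorphic map $\gamma=\gamma_\Gamma$ on the interior of $S$ which extends smoothly to $\Gamma$ and equals $X$ there. It solves \eqref{eq:R} and has the following properties.
\begin{enumerate}
\item[(a)] The form $\omega=\gamma\cdot\Phi$ has only simple poles. They lie at the poles of $\gamma$, and each residue equals the order of the pole of $\gamma$. Moreover,
\begin{equation}\label{eq:bj}
\Phi=d\gamma+\omega\gamma,\qquad \omega^2=-d\gamma\cdot d\gamma .
\end{equation}
\item[(b)] The form $\Phi$ extends to a tame null form on $S\cup_\Gamma S^*$, holomorphic and nonzero along $\Gamma$. The map $\gamma$ extends as well, and
\begin{equation}\label{eq:refl}
\Phi^\tau=\gamma\Phi\gamma,\qquad \gamma^\tau=-\gamma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness follows from the boundary uniqueness theorem for holomorphic functions. Along $\Gamma$ we have $X^2=I$ and $XT=-TX$. So \eqref{eq:fb} gives
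\begin{equation}\label{eq:bdry}
X\Phi X=(-T+iX)\,ds,\qquad \Phi-X\Phi X=2\,dX .
\end{equation}
Thus $X$ solves \eqref{eq:R} along $\Gamma$. Since $S$ is simply connected, \eqref{eq:lin} gives solutions $\chi_\pm$ of \eqref{eq:L} on $S$, with $\lambda=\pm\frac12$, which span $\ell_\pm(X)$ along $\Gamma$. They are holomorphic, smooth up to the boundary and nowhere zero. The function $B=\det(\chi_+,\chi_-)$ has no zero on $\Gamma$. Define $\gamma$ by $\gamma\chi_\pm=\pm\chi_\pm$, that is,
\[
B\,\gamma\, v=\det(v,\chi_-)\,\chi_+-\det(\chi_+,v)\,\chi_-\qquad(v\in\mathbb C^2).
\]
Then $\gamma$ solves \eqref{eq:R} and equals $X$ on $\Gamma$.

At a zero of $B$ we have $\chi_-=t\chi_+$ with $t\neq0$, and the right side above is $2t\det(v,\chi_+)\chi_+$. This is not zero for all $v$, so the order of the pole of $\gamma$ equals the order of the zero of $B$. In the basis $(\chi_+,\chi_-)$, the diagonal entries of $\Phi$ are $\omega$ and $-\omega$. Hence
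\[
dB=\tfrac12\det(\Phi\chi_+,\chi_-)-\tfrac12\det(\chi_+,\Phi\chi_-)=\omega B,
\]
which gives the poles and residues of $\omega$. Equation \eqref{eq:bj} follows from \eqref{eq:R}, the identity $\gamma\Phi\gamma=2\omega\gamma-\Phi$, and $\Phi\cdot\Phi=0$. This proves (a).

Define $\Phi=(\gamma\Phi\gamma)^\tau$ and $\gamma=-\gamma^\tau$ on $S^*$. By \eqref{eq:bdry} and the reality of $X$, these agree on $\Gamma$ with the given values. So both are holomorphic across $\Gamma$ by Morera's theorem. The extended form is tame on $S^*$ by Lemma~\ref{lem:darboux}(b).
\end{proof}

\begin{remark}
The extended immersion is $X\circ\tau=2\operatorname{Re}\gamma-X$. It has no branch points, and the poles of $\gamma$ become ends with zero flux. Local continuation across a free boundary goes back to Lewy \cite{L}, and a reflection principle across the sphere was given by Choe \cite{C}. Formula \eqref{eq:bj} is Bj\"orling's formula. The point of Lemma~\ref{lem:reflect} is that $\gamma$ comes from a linear equation and therefore exists on all of $S$. The matrix $I-2\lambda X$ plays the role of a boundary matrix in the sense of Sklyanin \cite{Sk}; compare \cite{KS}.
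\end{remark}

The next lemma takes the place of the coefficient identity in \cite{Y}. We compute the length of the boundary by residues and find that equality holds in the monotonicity formula for the reflected surface.

\begin{lemma}\label{lem:flat}
If $\gamma_\Gamma$ is the same for all components $\Gamma$ of $\partial S$, then $Q\equiv0$.
\end{lemma}

\begin{proof}
Deck transformations preserve $X$, so they permute the maps $\gamma_\Gamma$. The common map therefore descends to a meromorphic map $\gamma$ on $\Sigma$ which equals $X$ on all of $\partial\Sigma$. Let $n$ be the number of its poles, counted with multiplicity, and let $L$ be the length of $\partial\Sigma$. By \eqref{eq:fb} we have $\omega=i\,ds$ along $\partial\Sigma$. So Lemma~\ref{lem:reflect}(a) and the residue theorem give
\begin{equation}\label{eq:length}
L=2\pi n .
\end{equation}

Put $Y=2\operatorname{Re}\gamma-X$ away from the poles. Then $dY+i\,{*dY}=-\gamma\Phi\gamma$. Hence $Y$ is a conformal minimal immersion, with Hopf differential $-Q$ by Lemma~\ref{lem:darboux}(a). From $\gamma\cdot\gamma=1$ we get $|\operatorname{Re}\gamma|^2=1+|\operatorname{Im}\gamma|^2$. As $|X|\le1$, it follows that $|Y|\geq1$. If $N_Y$ and $dA_Y$ are the unit normal and the area form of $Y$, then
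\[
d\,{*d}\log|Y|=\frac{2\,(Y\cdot N_Y)^2}{|Y|^4}\,dA_Y .
\]

Along $\partial\Sigma$ we have $Y=X$ and, by \eqref{eq:bdry}, $*dY=-X\,ds$. So $*d\log|Y|=-ds$ there. Near a pole of order $j$, we have $\gamma=vz^{-j}+O(|z|^{1-j})$ with $v\neq0$ and $v\cdot v=0$. Hence $|Y|=\sqrt2\,|v|\,|z|^{-j}(1+O(|z|))$, and this expansion can be differentiated. The integral of $*d\log|Y|$ over a small positively oriented circle around the pole thus tends to $-2\pi j$. By Stokes' theorem and \eqref{eq:length},
\[
\int_\Sigma\frac{2\,(Y\cdot N_Y)^2}{|Y|^4}\,dA_Y=2\pi n-L=0 .
\]
So $Y\cdot N_Y\equiv0$. Differentiating, we see that the shape operator of $Y$ annihilates the nonzero tangent vector $Y$. Since it is traceless, it vanishes, and $Q\equiv0$.
\end{proof}

We now reflect repeatedly. Let $\Gamma_1$ and $\Gamma_2$ be distinct components of $\partial S$, and write $\gamma_j=\gamma_{\Gamma_j}$. Take copies $S_n$, $n\in\mathbb Z$, of $\operatorname{int}S\cup\Gamma_1\cup\Gamma_2$, with the orientation reversed for odd $n$. Glue $S_{2n}$ to $S_{2n+1}$ along $\Gamma_1$, and $S_{2n-1}$ to $S_{2n}$ along $\Gamma_2$. We obtain a simply connected Riemann surface $R$ with anticonformal involutions
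\[
\tau_1:S_n\to S_{1-n},\qquad \tau_2:S_n\to S_{-1-n}.
\]
We regard $\Phi$, $\gamma_1$ and $\gamma_2$ as given on $S_0$.

\begin{lemma}\label{lem:chain}
The form $\Phi$ extends to a tame null form on $R$. The maps $\gamma_1$ and $\gamma_2$ extend to solutions of \eqref{eq:R} on $R$, and
\begin{equation}\label{eq:two}
\Phi^{\tau_j}=\gamma_j\Phi\gamma_j,\qquad \gamma_j^{\tau_j}=-\gamma_j\qquad(j=1,2).
\end{equation}
\end{lemma}

\begin{proof}
Let $R_n$ be the interior of $S_{-n}\cup\dots\cup S_n$. Lemma~\ref{lem:reflect}(b) gives a tame extension of $\Phi$ to $R_1$. Suppose that $\Phi$ has a tame extension to $R_n$. Since $R_n$ is simply connected, the solutions spanning $\ell_\pm(\gamma_j)$ extend meromorphically to $R_n$, and so does $\gamma_j$. By Lemma~\ref{lem:darboux}(b), the form $(\gamma_j\Phi\gamma_j)^{\tau_j}$ is tame on $\tau_j(R_n)$. It agrees with $\Phi$ near $\Gamma_j$ by \eqref{eq:refl}, and hence on the connected set $R_n\cap\tau_j(R_n)$. Using $j=1$ and $j=2$, we extend $\Phi$ to $R_{n+1}$. The lemma follows by induction and the identity theorem.
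\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose first that $\Sigma$ is orientable and of finite type, but is neither a disk nor an annulus. Then its Euler characteristic is negative and $Q\not\equiv0$. We derive a contradiction in four steps.

\smallskip
\emph{Step 1. An umbilic point and a chain of transformations.}
The differential $Q$ extends holomorphically to the double of $\Sigma$, which has genus at least two. So it vanishes at some point $p$ of $S$, say to order $m\geq1$. Choose a component $\Gamma_1$ of $\partial S$, containing $p$ if $p\in\partial S$. By Lemma~\ref{lem:flat}, there is a component $\Gamma_2$ with $\gamma_2\neq\gamma_1$. Then
\begin{equation}\label{eq:distinct}
\ell_\epsilon(\gamma_1)\neq\ell_\epsilon(\gamma_2)
\end{equation}
for at least one sign $\epsilon$, which we fix. Apply Lemma~\ref{lem:chain}. The point $p$ lies in $R$, and $\Phi$ is holomorphic and nonzero there.

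Let $j_k=1$ for even $k$ and $j_k=2$ for odd $k$. Define
\[
w_0=\mathrm{id},\qquad w_{k+1}=\tau_{j_k}\circ w_k,\qquad \Phi_k=\Phi^{w_k},\qquad \delta_k=\gamma_{j_k}^{w_k}.
\]
The forms $\Phi_k$ are tame, and $\delta_k$ solves \eqref{eq:R} for $\Phi_k$. By \eqref{eq:two},
\begin{equation}\label{eq:delta}
\Phi_{k+1}=\delta_k\Phi_k\delta_k,\qquad -\delta_k=\gamma_{j_k}^{w_{k+1}},\qquad \delta_{k+1}=\gamma_{j_{k+1}}^{w_{k+1}} .
\end{equation}
Put $\sigma=\tau_2\circ\tau_1$. This is a conformal automorphism of $R$, and $\Phi_{2n}=(\sigma^n)^*\Phi$. By Lemma~\ref{lem:darboux}(a), all the forms $\Phi_k$ have Hopf differential $Q$. In particular, $\sigma^*Q=Q$.

\smallskip
\emph{Step 2. A map from $R$ to a compact Riemann surface.}
Formula \eqref{eq:W} extends $g$ and $dh$ meromorphically to $R$. Define meromorphic functions $f_1$ and $f_2$ on $R$ by
\[
dh=f_1\,\frac{dg}{g},\qquad df_1=f_2\,\frac{dg}{g}.
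\]
The function $f_1$ is not constant. Otherwise, since $\Phi$ is finite and nonzero at $p$, formula \eqref{eq:W} would give $g(p)\neq0,\infty$ and $dg(p)\neq0$, and hence $Q(p)\neq0$.

By \eqref{eq:finite}, on some open set $f_1$ and $f_2$ are pulled back from meromorphic functions on a compact Riemann surface. So they satisfy an irreducible polynomial equation $F(f_1,f_2)=0$, which then holds on all of $R$. Let $\overline M$ be the compact Riemann surface of the curve $F(x,y)=0$. The pair $(f_1,f_2)$ lifts to a holomorphic map $\iota:R\to\overline M$, and \eqref{eq:finite} now holds on all of $R$, with $\eta=dx/y$ and $\zeta=x\,dx/y$. Let $E\subset\overline M$ be the finite set of zeros and poles of $\eta$ and $\zeta$. Put $\iota_n=\iota\circ\sigma^n$ for $n\geq0$. Then
\begin{equation}\label{eq:pull}
\iota_n^*(-\eta\zeta)=Q .
\end{equation}

\smallskip
\emph{Step 3. The chain is periodic.}
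We claim that $\iota_n(p)\in E$ for every $n$. Suppose that this fails for some $n$. Since $Q(p)=0$, equation \eqref{eq:pull} shows that $\iota_n$ is branched at $p$. So in a suitable coordinate centered at $p$, there is a nontrivial rotation $r$ with $\iota_n\circ r=\iota_n$. Near $\iota_n(p)$, the form $\zeta$ and a suitable function $\exp\int\eta$ are holomorphic Weierstrass data whose pullback gives $\Phi_{2n}$. Thus, for every $\lambda$, all solutions of \eqref{eq:L} for $\Phi_{2n}$ near $p$ are pulled back by $\iota_n$, and they are $r$-invariant.

Now $-\delta_k$ solves \eqref{eq:R} for $\Phi_{k+1}$ and transforms it into $\Phi_k$. Applying Lemma~\ref{lem:darboux}(c) $2n$ times, we find that all solutions for $\Phi_0=\Phi$ are $r$-invariant. Hence $r^*\Phi=\Phi$ near $p$. A holomorphic $1$-form which is invariant under a nontrivial rotation vanishes at its center. This contradicts $\Phi(p)\neq0$, and the claim follows.

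Since $E$ is finite, there is a point $e\in E$ with $\iota_n(p)=e$ for infinitely many $n$. Let $o$ be the order of $\eta\zeta$ at $e$. By \eqref{eq:pull}, the local degree of such an $\iota_n$ at $p$ is $(m+2)/(o+2)$, so $o\geq-1$. Choose coordinates $z$ at $p$ and $t$ at $e$ such that $Q=z^m\,dz^2$ and $-\eta\zeta=t^o\,dt^2$. Integrating the square root of \eqref{eq:pull}, we get
\[
(t\circ\iota_n)^{o+2}=\Big(\frac{o+2}{m+2}\Big)^2z^{m+2}.
\]
This leaves only finitely many possibilities for the germ of $\iota_n$ at $p$. Two of these germs must coincide, and so $\iota\circ\sigma^d=\iota$ on $R$ for some $d\geq1$. It follows that $\sigma^d$ preserves $dh$ and $dg/g$. Hence $g\circ\sigma^d=\mu g$ for a constant $\mu\neq0$, and
\begin{equation}\label{eq:period}
\Phi_{2d}=C\Phi C^{-1},\qquad C=\begin{pmatrix}1&0\\0&\mu\end{pmatrix}.
\end{equation}

\smallskip
\emph{Step 4. The contradiction.}
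Put
\[
P(\lambda)=C^{-1}(I-2\lambda\delta_{2d-1})\cdots(I-2\lambda\delta_1)(I-2\lambda\delta_0).
\]
By \eqref{eq:G} and \eqref{eq:period}, we have $dP=\lambda[\Phi,P]$. At $\lambda=\epsilon/2$, the factor $I-\epsilon\delta_k$ has kernel $\ell_\epsilon(\delta_k)$ and image $\ell_\epsilon(-\delta_k)$. By \eqref{eq:delta} and \eqref{eq:distinct},
\[
\ell_\epsilon(-\delta_k)\neq\ell_\epsilon(\delta_{k+1})
\]
outside a discrete set. So the image of each factor differs from the kernel of the next one, and $P(\epsilon/2)$ has rank one at a generic point. In particular, it is not a multiple of $I$. The traceless part of $P$ is therefore a nonzero polynomial solution of $dZ=\lambda[\Phi,Z]$. Lemma~\ref{lem:killing} gives $Q(p)\neq0$, contrary to the choice of $p$. This settles the orientable case.

\smallskip
If $\Sigma$ is non-orientable, its orientable double cover is again a free boundary minimal surface of finite type. It must be an annulus, so $\Sigma$ is a M\"obius band. This was excluded by Toro \cite{T1}, and we recall the argument. The double cover is an annulus $\{1/a\le|z|\le a\}$ with deck transformation $z\mapsto-1/\bar z$. Since $Q$ is real along the boundary, $Q=A\,dz^2/z^2$ for a real constant $A$. The deck transformation preserves $\operatorname{Re}Q$. It also reverses the unit normal, and with it the second fundamental form. Hence $A=0$ and the double cover is a disk, which is absurd.
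\end{proof}

\begin{remark}
An annulus has no umbilic point, so Lemma~\ref{lem:killing} gives no obstruction in that case. The annuli of \cite{FHM} have $dg/g$ and $dh$ meromorphic on a torus and are of finite type. Our argument does not decide whether a non-embedded annulus, other than a covering of the critical catenoid, can be part of a complete surface of finite total curvature. This is the only case of the problem in \cite{T2} that we leave open.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

We check that $M$ is of finite type in each case, using the known structure theorems.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We may assume that $M$ is not planar, and we pass to orientable double covers where necessary.

In case (1), Osserman's theorem \cite{O} says that $M$ is conformally a compact Riemann surface minus finitely many points, and that $g$ and $dh$ extend meromorphically to these points.

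In case (2), $M$ is properly embedded by Colding and Minicozzi \cite{CM}. If it has at least two ends, it has finite total curvature by Collin \cite{Col}, and we are in case (1). If it has one end, Bernstein and Breiner \cite{BB} showed that it is conformally a once-punctured compact Riemann surface, and that after a rotation $dg/g$ and $dh$ extend meromorphically to the puncture.

In case (3), the quotient has finite total curvature by Meeks and Rosenberg \cite{MR}. It is then conformally a compact Riemann surface minus a finite set, possibly empty, and $g$ and $dh$ are meromorphic on this compact surface.

Thus $M$ is of finite type. The definition only involves an open subset, so $\Sigma$ is of finite type as well. By Theorem~\ref{thm1}, $\Sigma$ is a disk or an annulus. A free boundary minimal disk in $\mathrm B^3$ is flat \cite{N}, and an embedded free boundary minimal annulus in $\mathrm B^3$ is the critical catenoid \cite[Theorem~1.1]{PZ}. Hence $M$ shares an open piece with a plane or a catenoid. By analyticity and completeness, its image is that plane or catenoid.
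\end{proof}

\begin{remark}
Some of the embedded examples mentioned in Section~\ref{sec:intro} have the topology and the symmetries of the Jorge--Meeks or Costa--Hoffman--Meeks surfaces. Theorem~\ref{thm2} shows that they share no open piece with these surfaces, or with any other complete minimal surface of finite total curvature.
\end{remark}

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

Formula \eqref{eq:bj} recovers the Weierstrass data from the continuation of one boundary curve. An algebraic boundary arc therefore forces the surface to be of finite type.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Passing to the orientable double cover if necessary, let $\Gamma$ be a component of $\partial S$ containing a lift of the given arc, and put $\gamma=\gamma_\Gamma$. Let $F$ be the given polynomial. The meromorphic function $F(\gamma)$ vanishes on the arc, and hence identically. The complex quadric $\{a\cdot a=1\}$ is irreducible and $F$ does not vanish on all of it. So $\gamma$ takes values in an irreducible complex algebraic curve, and it lifts to the compact Riemann surface $V$ of that curve.

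The meromorphic quadratic differential $-da\cdot da$ is the square of a meromorphic $1$-form $\omega_0$ on $V$ or on a branched double cover of $V$. On a small disk in $S$, the map $\gamma$ lifts to this compact surface. By \eqref{eq:bj}, after changing the sign of $\omega_0$ if necessary, $\Phi$ is the pullback of the meromorphic form $da+\omega_0a$. It follows from \eqref{eq:W} that $\Sigma$ is planar or satisfies \eqref{eq:finite}. So $\Sigma$ is of finite type, and it is a disk or an annulus by Theorem~\ref{thm1}. If it is embedded, it is a flat disk or the critical catenoid by \cite{N} and \cite[Theorem~1.1]{PZ}.
\end{proof}

\begin{remark}
We have only treated the right contact angle. It is used in Lemma~\ref{lem:flat}, where the residue count \eqref{eq:length} exactly cancels the boundary term. We do not know whether Theorems~\ref{thm1} and \ref{thm3} hold for other constant contact angles.
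\end{remark}

\end{document}
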